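\documentclass[12pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ule}{{\mathbf U}_{\varepsilon}({\mathbf L}\mathfrak g)}
\newcommand{\bfR}{\mathbf R}
\newcommand{\bv}{\mathbf v}
\newcommand{\M}{\mathfrak M}
\newcommand{\La}{\mathfrak L}
\newcommand{\N}{\mathfrak M^\bullet}
\newcommand{\NLa}{\mathfrak L^\bullet}
\newcommand{\vin}{\operatorname{in}}
\newcommand{\vout}{\operatorname{out}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
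\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Intersection forms and $q$--characters]
{Intersection forms and Nakajima's character formula for quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakajima proved that the classes of the finite dimensional simple modules of a quantum loop algebra of type $ADE$, specialized at any nonzero complex number, come from a basis of Kazhdan-Lusztig type. We give a short proof, which is the same for roots of unity as for other parameters. A triangular system of linear equations takes the place of the transversal slice theorem. The radical of one bilinear form takes the place of the representation theory of convolution algebras. The existence of the bar involution is obtained along the way.
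\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Fix a complex simple Lie algebra $\g$ of type $ADE$ and a number $\ve\in\C^*$, possibly a root of unity. To a Drinfeld polynomial $P$ one attaches two finite dimensional modules of the specialized quantum loop algebra $\Ule$: the standard module $M(P)$ and its simple quotient $L(P)$. The first is the homology of a projective variety, and its homological grading gives a $t$--analog $\chi_{\ve,t}(M(P))$ of the $q$--character of \cite{FR,FM}.

The main theorem of Nakajima's article \cite[Theorem~8.1]{N04} recovers the simple modules from these data. The substitution $t\mapsto t^{-1}$ in $\chi_{\ve,t}$ induces an involution of $\bfR_t=\Rep\Ule\otimes\Z[t,t^{-1}]$. The conditions
\[
  \overline{L_t(P)}=L_t(P),\qquad
  L_t(P)\in M(P)+\sum_{Q<P}t^{-1}\Z[t^{-1}]\,M(Q),
\]
modeled on \cite{KL}, define a basis of $\bfR_t$, and $L_t(P)$ becomes $L(P)$ at $t=1$. Our aim is to give a simpler proof of this theorem.

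As far as we know, the proof in \cite{N01,N04} has remained the only one in this generality. (The recent approach of Negu\c{t} \cite{Ne} by shuffle algebras is conditional on a conjecture and excludes roots of unity.) It applies the decomposition theorem to the map $\pi$ from a nonsingular to an affine quiver variety. Transversal slices are used to identify the summands. Ginzburg's theory \cite{CG} makes their multiplicity spaces into simple modules of a convolution algebra, and a further argument shows that all of these stay simple over $\Ule$. The involution is constructed separately, from a description of the image of $\chi_{\ve,t}$.

We keep the decomposition theorem, and replace the other steps by two observations.

The first is that only the fibers of $\pi$ matter, not their neighborhoods. Each fiber is the central fiber of another quiver variety, and this can be seen by solving linear equations. A count of stalk dimensions then produces both the involution and the basis $\{L_t(P)\}$. It also shows that the character of $L_t(P)$ counts the summands supported at the origin.

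The second is that no module structure is needed on any multiplicity space. The number of summands at the origin is the rank of the intersection form on $M(P)$. The radical of this form is the maximal submodule, for the same reason as for the Shapovalov form. Hence the rank gives the character of $L(P)$. The two proofs compare as follows.

\begin{center}
\small
\begin{tabular}{|p{0.19\textwidth}|p{0.43\textwidth}|p{0.26\textwidth}|}
\hline
 & \cite{N01,N04} & this article\\
\hline
fibers of $\pi$ & transversal slice theorem & linear algebra\\
\hline
simple modules & simple modules of the convolution algebra and their restriction to $\Ule$ & radical of a form on $M(P)$\\
\hline
involution & $t$--analog of the Frenkel-Mukhin description of the image & a consequence of the stalk count\\
\hline
roots of unity & an enlargement of $\bfR_t$ & no change\\
\hline
\end{tabular}
\end{center}

Besides general theorems of algebraic geometry, we quote only basic properties of quiver varieties and the construction of the standard modules. They are listed in \S\ref{sec:quiver}. From \cite{N04} we take only definitions. We use neither the slices of \cite[\S3]{N01} nor the results on simple modules and multiplicities in \cite[\S14]{N01}.

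Several of the ideas have earlier sources. The comparison of the decomposition theorem with the Kazhdan-Lusztig conditions is Nakajima's. The description of the fibers is known as a consequence of his slice theorem. Keller and Scherotzke \cite{KS} express it by quiver Grassmannians in the graded case, in the spirit of \cite{Lu98}. What we supply is a direct proof in families, for every $\ve$. That ranks of intersection forms count direct summands is familiar from \cite[Chapter~8]{CG} and \cite{dCM,JMW}, and simple modules of affine Hecke algebras are obtained in \cite{CG} as images of the corresponding maps. Euler pairings on the $K$-theory of quiver varieties were studied in \cite{N01,VV}.

Notation and quoted results occupy \S\S\ref{sec:qloop}--\ref{sec:quiver}. The two observations are proved in \S\ref{sec:fiber} and \S\ref{sec:form}, and the theorem in \S\ref{sec:perverse}. The last section is a supplement, not used in the proof. The algorithm of \cite{N04} evaluates $\chi_{\ve,t}(M(P))$ from four axioms, which we neither use nor reprove. In \S\ref{sec:betti} we evaluate it by one explicit formula, following the method of Hausel \cite{Ha}. Thus the theorem again yields a combinatorial algorithm for the characters of all simple modules.

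\section{Quantum loop algebras}\label{sec:qloop}

Let $I$ be the set of vertices of the Dynkin diagram. We write $j\sim i$ for adjacent vertices, and $\alpha_i$, $\Lambda_i$ for the simple roots and fundamental weights. The algebra $\Ule$ is the specialization at $q=\ve$ of the $\Z[q,q^{-1}]$-form generated by the $q^h$ and the divided powers $e_{i,r}^{(n)}$, $f_{i,r}^{(n)}$ ($i\in I$, $r\in\Z$, $n\ge1$) of the Drinfeld generators. All modules are finite dimensional and of type~$1$, and $\Rep\Ule$ is their Grothendieck group.

Simple modules $L(P)$ are indexed by their {\it l\/}--highest weights. These are the Drinfeld polynomials $P=(P_i)_{i\in I}$, with $P_i(u)=\prod_{a\in\C^*}(1-au)^{w_{i,a}}$ \cite{CP}. We encode $P$ by the monomial $e^P=\prod Y_{i,a}^{w_{i,a}}$, and put $\deg P=\sum_i\deg P_i\,\Lambda_i$. General {\it l\/}--weights are encoded in the same way by Laurent monomials. The generating function of the dimensions of {\it l\/}--weight spaces is an additive map \cite{FR,FM}
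\[
  \chi_\ve\colon\Rep\Ule\to\mathscr Y=\Z[Y_{i,a}^{\pm1}]_{i\in I,a\in\C^*}.
\]

Put $A_{i,a}=Y_{i,a\ve}Y_{i,a\ve^{-1}}\prod_{j\sim i}Y_{j,a}^{-1}$. We write $Q\le P$ if $e^Q/e^P$ is a product of $A_{i,a}^{-1}$'s. If the product is nonempty, then $\deg Q<\deg P$ in the dominance order. So $\le$ is a partial order, and the descending chains starting from a given $P$ have bounded length.

\section{Graded and cyclic quiver varieties}\label{sec:quiver}

\subsection{Definition}
Let $H$ be the set of oriented edges, with reversal $h\mapsto\overline h$. Choose an orientation $\Omega$, so that $H=\Omega\sqcup\overline\Omega$. Let $\sgn$ be $1$ on $\Omega$ and $-1$ on $\overline\Omega$.

A {\it graded space\/} is a finite dimensional space $V=\bigoplus_{i\in I,a\in\C^*}V_i(a)$. Its dimension vector is denoted by the corresponding small letter, $v=(v_{i,a})$. Subspaces are always graded, and sums over $V$ run over isomorphism classes. A map has {\it degree $n$\/} if it multiplies the label $a$ by $\ve^n$. Maps between graded spaces preserve the label $i$ unless they carry an index $h\in H$. Put
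\begin{gather*}
 \ell_n(v,v')=\sum_{i,a}v_{i,a}v'_{i,a\ve^{-n}},\qquad
 b_\Omega(v,v')=\sum_{h\in\Omega,\,a}v_{\vout(h),a}v'_{\vin(h),a\ve^{-1}},\\
 \langle v,v'\rangle=(b_\Omega+b_{\overline\Omega}-\ell_0-\ell_2)(v,v'),\\
 d(V,W)=\langle v,v\rangle+\ell_1(v,w)+\ell_1(w,v),\qquad
 m(V,W)=\prod_{i,a}Y_{i,a}^{w_{i,a}}A_{i,a}^{-v_{i,a}}.
\end{gather*}

Given $V$ and $W$, consider triples $x=(B,\alpha,\beta)$ of maps of degree $-1$,
\[
 B_h\colon V_{\vout(h)}\to V_{\vin(h)}\quad(h\in H),\qquad
 \alpha\colon W\to V,\qquad\beta\colon V\to W.
\]
Such a triple gives two maps of degree $-1$,
\begin{equation}\label{eq:cpx}
 V\xrightarrow{\ \sigma\ }E\xrightarrow{\ \tau\ }V,\qquad
 E_i(a)=\bigoplus_{\vin(h)=i}V_{\vout(h)}(a)\oplus W_i(a),
\end{equation}
where $\sigma=\bigoplus B_{\overline h}\oplus\beta$ and $\tau=\sum\sgn(h)B_h+\alpha$. Put $\mu(x)=\tau\sigma$. A point of $\mu^{-1}(0)$ is {\it stable\/} if $\Ker\beta$ contains no nonzero $B$-invariant subspace. With $G_V=\prod\operatorname{GL}(V_i(a))$, the quiver varieties are
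\[
 \N(V,W)=\mu^{-1}(0)^{\mathrm s}/G_V,\qquad
 \N_0(V,W)=\mu^{-1}(0)/\!\!/G_V.
\]
We use the following standard facts.

\begin{enumerate}
\item[(Q1)] The stable locus is a principal $G_V$-bundle over $\N(V,W)$. The latter is nonsingular of pure dimension $d(V,W)$, is projective over $\N_0(V,W)$, and is empty for all but finitely many $V$. Extension by zero embeds all the $\N_0(V,W)$ as closed subvarieties of one affine variety $X=\N_0(\infty,W)$. See \cite[\S3]{N98} and \cite[\S\S2, 4]{N01}.
\item[(Q2)] Regard a triple as a representation of a quiver with one additional vertex, of dimension $1$, in place of $W$ \cite{CB}. Two triples have the same image in $\N_0(V,W)$ exactly when their semisimplifications are isomorphic \cite{LP}.
\item[(Q3)] If $\mu(B,0,0)=0$, then $B$ is nilpotent: there is a flag $0=F_0\subset F_1\subset\dots\subset F_N=V$ with $BF_k\subset F_{k-1}$. This holds because $\g$ is of type $ADE$ \cite[14.2]{Lu91}.
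\end{enumerate}
We write $\pi=\pi_V\colon\N(V,W)\to X$ for the projective map, and $\NLa(V,W)=\pi_V^{-1}(0)$.

\subsection{Strata}\label{subsec:strata}
The {\it core\/} of a stable point $x$ is its restriction to the smallest $B$-invariant subspace $V^0$ containing $\Ima\alpha$. We call $x$ {\it regular\/} if $V^0=V$. This is an open condition. The core is regular, hence is a simple representation of the quiver in (Q2). By (Q3), all maps vanish in the semisimplification of $V/V^0$. Therefore {\it two stable points have the same image in $X$ if and only if their cores are isomorphic}. In particular, $\NLa(V,W)$ is given by $\alpha=0$.

It follows that the regular locus of $\N(V^0,W)$ and its complement have disjoint images. So $\pi$ maps the regular locus properly and bijectively onto an open subset of the closed set $\Ima\pi_{V^0}$. We call the connected components of these images {\it strata}. There are finitely many, and they partition $\bigcup_V\Ima\pi_V$. A stratum $S$ arising from $V^0$ is irreducible, locally closed, and homeomorphic to a complex manifold of dimension $d(V^0,W)$. The only stratum with $V^0=0$ is $\{0\}$.

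At a regular point over $S$, the map $\sigma$ is injective, since $\Ker\sigma$ is $B$-invariant and lies in $\Ker\beta$. The map $\tau$ is surjective, since $\Ima\tau$ is $B$-invariant and contains $\Ima\alpha$. Fix a graded space $W'=W_S$ isomorphic to $\Ker\tau/\Ima\sigma$. Thus
\[
 w'_{i,a}=w_{i,a}-v^0_{i,a\ve}-v^0_{i,a\ve^{-1}}+\sum_{j\sim i}v^0_{j,a}.
\]
This gives $\ell_1(v',w')=\ell_1(v',w)+\langle v',v^0\rangle$ and $\ell_1(w',v')=\ell_1(w,v')+\langle v^0,v'\rangle$. Hence, for every $V'$,
\begin{equation}\label{eq:add}
\begin{split}
 d(V^0\oplus V',W)&=\dim S+d(V',W_S),\\
 m(V^0\oplus V',W)&=m(V',W_S).
\end{split}
\end{equation}
Let $P_S$ be the Drinfeld polynomial with $e^{P_S}=m(0,W_S)=m(V^0,W)$. For strata $S$ and $T$ we have
\begin{equation}\label{eq:order}
 T\subset\overline S\setminus S\ \Longrightarrow\ P_S<P_T.
\end{equation}
Indeed $T\subset\Ima\pi_{V^0}$, so the cores over $T$ have dimension vector at most $v^0$. Equality is excluded by $\dim T<\dim S$.

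\subsection{Standard modules}
From now on $P$ and $W$ are related by $e^P=m(0,W)$. Forgetting the $\C^*$-grading in the definitions gives the ordinary quiver varieties $\M(\bv)\supset\La(\bv)$ with framing $W$, where $\bv=\sum\dim V_i\,\alpha_i$. The group $G=\prod_i\operatorname{GL}(W_i)\times\C^*$ acts on them. The grading of $W$ and the number $\ve$ define a semisimple element $\mathbf s\in G$, whose fixed point sets are $\bigsqcup_V\N(V,W)$ and $\bigsqcup_V\NLa(V,W)$. The standard module is
\[
 M(P)=\bigoplus_\bv M_\bv,\qquad M_\bv=K^G(\La(\bv))\otimes_{R(G)}\C,
\]
where $R(G)\to\C$ is evaluation at $\mathbf s$. We represent its elements by complexes of vector bundles on $\M(\bv)$ which are exact off $\La(\bv)$. We need three properties of the construction.

\begin{enumerate}
\item[(M1)] $M(P)$ is an {\it l\/}--highest weight module with {\it l\/}--highest weight $P$, and $M_\bv$ is its weight space of weight $\deg P-\bv$. We have $M_0=\C$, and every other $M_\bv$ is spanned by images of the $f^{(n)}_{i,r}$ \cite[12.3.2]{N01}.

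\item[(M2)] Let $\mathfrak P\subset\M(\bv-n\alpha_i)\times\M(\bv)$ be the Hecke correspondence, formed by the pairs in which the first triple is a subrepresentation of the second. Let $p_1$, $p_2$ be its projections, which are proper, and let $\mathcal D=\det(V_i^2/V_i^1)$. Up to nonzero scalars,
\[
\begin{split}
 e^{(n)}_{i,r}\mathcal F&=\mathcal N_+\otimes p_{1*}(\mathcal D^{r+k_+}\otimes p_2^*\mathcal F),\\
 f^{(n)}_{i,r}\mathcal E&=p_{2*}(\mathcal D^{r+k_-}\otimes p_1^*(\mathcal N_-\otimes\mathcal E)),
\end{split}
\]
where the integers $k_\pm$ and the equivariant line bundles $\mathcal N_\pm$ on $\M(\bv-n\alpha_i)$ do not depend on $r$. See \cite[\S9.3, 12.1.1]{N01} and \cite[\S5.4]{VV}. The kernels there are monomials in determinants of tautological bundles. We have substituted $\det V_j^2=\det V_j^1\otimes\mathcal D^{\delta_{ij}}$.

\item[(M3)] Restrict a complex $\mathcal E$ to the fixed point set, split it into eigencomplexes $\mathcal E_\lambda$ of $\mathbf s$, and put $\ch_{\mathbf s}\mathcal E=\sum_\lambda\lambda\ch\mathcal E_\lambda$, using the Chern character with supports. This gives an isomorphism
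\[
 \ch_{\mathbf s}\colon M(P)\xrightarrow{\ \sim\ }\bigoplus_V H_V,
\]
where
\[
 H_V=H^*\bigl(\N(V,W),\N(V,W)\setminus\NLa(V,W)\bigr)=H_*(\NLa(V,W)).
\]
The summand $H_V$ has {\it l\/}--weight $m(V,W)$. See \cite[\S\S7.3, 7.4, 13.2 and 13.4.5]{N01}.
\end{enumerate}
All (co)homology has complex coefficients.

\begin{Remark}
Although \cite{N01} has a standing assumption that $\ve$ is not a root of unity, these three properties do not depend on it. Properties (M1) and (M2) are specializations of statements over $\Z[q,q^{-1}]$. The isomorphism in (M3) is the localization theorem combined with results of \cite[\S7]{N01} that hold for every semisimple $\mathbf s$. The {\it l\/}--weight is read off from the eigenvalues of $\mathbf s$ on the complex \eqref{eq:cpx}, by whose exterior powers the loop Cartan generators act.
\end{Remark}

\subsection{The $t$--analog}
By (M3), $M(P)$ contains $L(P)$ once, and its other composition factors are $L(Q)$'s with $Q<P$. So the standard modules form a basis of $\bfR_t=\Rep\Ule\otimes\Z[t,t^{-1}]$. Following \cite[\S\S2--4]{N04}, define a $\Z[t,t^{-1}]$-linear map $\chi_{\ve,t}\colon\bfR_t\to\mathscr Y[t,t^{-1}]$ by
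\begin{equation}\label{eq:chi}
 \chi_{\ve,t}(M(P))=\sum_{V,k}t^{k-d(V,W)}\dim H_k(\NLa(V,W))\;m(V,W).
\end{equation}
By (M3) it specializes to $\chi_\ve$ at $t=1$. On the target, the bar denotes the involution which inverts $t$ and fixes the $Y_{i,a}$.

The term $V=0$ of \eqref{eq:chi} is $e^P$ and all other terms are lower. This proves the following.

\begin{Lemma}\label{lem:top}
Let $f=\sum a_Q(t)M(Q)$, and let $Q$ be maximal with $a_Q\ne0$. Then $a_Q(t)$ is the coefficient of $e^Q$ in $\chi_{\ve,t}(f)$. In particular $\chi_{\ve,t}$ is injective. The same holds for $\chi_\ve$.
\end{Lemma}

\section{The fibers of $\pi$}\label{sec:fiber}

Fix a stratum $S$ arising from $V^0$, and put $W'=W_S$. The fibers of $\pi_V$ over $S$ are empty unless $V\cong V^0\oplus V'$ for some $V'$.

\begin{Proposition}\label{prop:fiber}
For $V=V^0\oplus V'$, the restriction of $R^k\pi_{V*}\C$ to $S$ is a constant sheaf with stalk $H^k(\NLa(V',W'))$.
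\end{Proposition}

\begin{proof}
Let $x^0=(B^0,\alpha^0,\beta^0)$ be a regular triple over $S$, with complex $V^0\xrightarrow{\sigma^0}E^0\xrightarrow{\tau^0}V^0$. Choose a splitting of this complex, that is, maps $\rho$ and $\kappa$ of degrees $1$ and $0$ such that
\begin{equation}\label{eq:split}
 (\rho,\kappa,\tau^0)\colon E^0\xrightarrow{\ \sim\ }V^0\oplus W'\oplus V^0,
 \qquad\rho\sigma^0=1,\quad\kappa\sigma^0=0.
\end{equation}
We use it to identify the fiber over $\pi(x^0)$ with $\NLa(V',W')$.

\smallskip
{\it Block form.}
By \S\ref{subsec:strata}, the points of the fiber are represented by the stable points of the form
\[
 B=\begin{pmatrix}B^0&C\\0&B'\end{pmatrix},\qquad
 \alpha=\begin{pmatrix}\alpha^0\\0\end{pmatrix},\qquad
 \beta=\begin{pmatrix}\beta^0&\beta^1\end{pmatrix}.
\]
Collect $C$ and $\beta^1$ into one map $c=\bigoplus C_{\overline h}\oplus\beta^1\colon V'\to E^0$ of degree $-1$. The equation $\mu=0$ says that $\mu(B',0,0)=0$ and that
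\[
 \partial_1c:=\tau^0c+\sum_h\sgn(h)\,C_hB'_{\overline h}
\]
vanishes. An element of $G_V$ relating two such points is the identity on $V^0$, because $\Ima\alpha^0$ generates $V^0$. It is therefore the product of an element of $G_{V'}$ and a matrix $\left(\begin{smallmatrix}1&-\xi\\0&1\end{smallmatrix}\right)$, where $\xi\colon V'\to V^0$ has degree $0$. This matrix fixes $B'$ and adds to $c$ the map
\[
 \partial_0\xi:=\sigma^0\xi-\Bigl(\bigoplus_h\xi B'_{\overline h}\oplus0\Bigr).
\]

\smallskip
{\it Normal form.}
Fix $B'$ with $\mu(B',0,0)=0$. We claim that the linear maps
\begin{equation}\label{eq:linear}
 \xi\mapsto\rho\,\partial_0\xi,\qquad c\mapsto(\rho c,\kappa c,\partial_1c)
\end{equation}
are bijective. In each case the source and target have the same dimension, by \eqref{eq:split}. Take a flag $(F_k)$ for $B'$ as in (Q3). If $\xi$ and $c$ vanish on $F_{k-1}$, then on $F_k$ we have $\rho\,\partial_0\xi=\xi$ and $\partial_1c=\tau^0c$. So injectivity follows from \eqref{eq:split} by induction on $k$.

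By the first bijection, exactly one $\xi$ brings a given $c$ to the form $\rho c=0$. By the second, the solutions of $\rho c=0$, $\partial_1c=0$ are freely parametrized by the map $\beta'=\kappa c\colon V'\to W'$ of degree $-1$. This is compatible with $G_{V'}$. Hence the isomorphism classes of solutions in block form correspond bijectively to the $G_{V'}$-orbits of triples $(B',0,\beta')\in\mu^{-1}(0)$ for $(V',W')$.

\smallskip
{\it Stability.}
A $B$-invariant subspace of $\Ker\beta$ meets $V^0$ trivially, as $x^0$ is stable. It thus embeds in $V'$, and $B$ is nilpotent on it. If it is nonzero, it contains a nonzero vector killed by $B$ and $\beta$. So $(B,\alpha,\beta)$ is stable if and only if $\Ker\sigma=0$. The same criterion applies to $(B',0,\beta')$, since $B'$ is nilpotent.

A vector $(u^0,u')\in V^0\oplus V'$ lies in $\Ker\sigma$ if and only if $B'_hu'=0$ for all $h$ and $\sigma^0u^0+cu'=0$. Suppose that $c$ is in normal form and that the first condition holds. Then $\tau^0cu'=(\partial_1c)u'=0$, so
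\[
 (\rho,\kappa,\tau^0)(\sigma^0u^0+cu')=(u^0,\beta'u',0).
\]
Thus the two triples have isomorphic spaces $\Ker\sigma$, and one is stable exactly when the other is. We obtain a bijection $\NLa(V',W')\to\pi_V^{-1}(\pi(x^0))$.

\smallskip
{\it Variation along $S$.}
Let $\widetilde S$ be the space of all choices $(x^0,\rho,\kappa)$. The inverse of the second map in \eqref{eq:linear} depends continuously on these choices and on $B'$. We therefore have a continuous bijection
\[
 \widetilde S\times\NLa(V',W')\longrightarrow\widetilde S\times_S\pi_V^{-1}(S)
\]
over $\widetilde S$. It is proper, as $\NLa(V',W')$ is compact, and hence a homeomorphism. By proper base change, the pull-back of $R^k\pi_{V*}\C$ to $\widetilde S$ is constant with the stated stalk.

The map $\widetilde S\to S$ is a composite of two principal bundles. One has group $G_{V^0}$. The other has the group of block triangular automorphisms of $V^0\oplus W'\oplus V^0$ which respect the grading of $E^0$ and have diagonal in $1\times G_{W'}\times1$. Both groups are connected. Since local sections exist, our sheaf on $S$ is locally constant. Since $\pi_1(\widetilde S)\to\pi_1(S)$ is onto, it is constant.
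\end{proof}

\section{The intersection form on a standard module}\label{sec:form}

Let $\iota_V\colon H_V\to H^*(\NLa(V,W))$ be the restriction map. Its target is dual to its source, and the corresponding bilinear form on $H_V$ is the intersection form $\int_{\N(V,W)}\omega\cup\omega'$.

\begin{Proposition}\label{prop:form}
We have $\chi_\ve(L(P))=\sum_V\rank(\iota_V)\,m(V,W)$.
\end{Proposition}

\begin{proof}
Define a symmetric bilinear form on $M(P)$ by making the $M_\bv$ mutually orthogonal and putting
\[
 (\mathcal E,\mathcal F)=\sum_k(-1)^k\tr\bigl(\mathbf s,\,H^k(\M(\bv),\mathcal E\otimes\mathcal F)\bigr)
\]
on $M_\bv$. This makes sense because $\La(\bv)$ is projective. Let $R$ be the radical. It is the sum of its weight components, and is preserved by tensoring with line bundles. As $\M(0)$ is a point, $R\cap M_0=0$. By (M2) and the projection formula we have, up to a nonzero scalar,
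\begin{equation}\label{eq:adj}
 \bigl(f^{(n)}_{i,r}\mathcal E,\ \mathcal F\bigr)
 =\bigl(\mathcal N_-\otimes\mathcal N_+^{-1}\otimes\mathcal E,\ e^{(n)}_{i,r+k_--k_+}\mathcal F\bigr).
\end{equation}
Hence $R$ is preserved by all $e^{(n)}_{i,r}$ and $f^{(n)}_{i,r}$, and is a proper submodule.

Let $N$ be any proper submodule. We show $N\cap M_\bv\subset R$ by induction on $\bv$. By (M1), $N\cap M_0=0$. If $\bv\ne0$ and $\mathcal F\in N\cap M_\bv$, the right hand side of \eqref{eq:adj} vanishes by induction. So $\mathcal F$ is orthogonal to the images of the $f^{(n)}_{i,r}$, which span $M_\bv$. Thus $R$ is the largest proper submodule, and $M(P)/R=L(P)$.

The Lefschetz-Riemann-Roch formula (\cite{BFQ}, \cite[\S5.11]{CG}) reads
\[
 (\mathcal E,\mathcal F)=\sum_V\int_{\N(V,W)}\theta_V\cup\ch_{\mathbf s}\mathcal E\cup\ch_{\mathbf s}\mathcal F.
\]
Here $\theta_V$ is the Todd class of $\N(V,W)$ divided by $\ch_{\mathbf s}$ of the alternating sum of the exterior powers of its conormal bundle. It is an invertible cohomology class. So $\ch_{\mathbf s}(R)=\bigoplus_V\Ker\iota_V$, and the assertion follows from (M3).
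\end{proof}

\section{Perverse sheaves and the character formula}\label{sec:perverse}

We can now prove Nakajima's theorem, together with the existence of the involution that occurs in it.

\begin{Theorem}\label{thm:main}
Let $\ve\in\C^*$ be arbitrary.

\textup{(1)} The rule $\chi_{\ve,t}(\overline f)=\overline{\chi_{\ve,t}(f)}$ defines an involution of $\bfR_t$. For each $P$ exactly one element $L_t(P)\in\bfR_t$ satisfies
\[
 \overline{L_t(P)}=L_t(P),\qquad
 L_t(P)\in M(P)+\sum_{Q<P}t^{-1}\Z[t^{-1}]\,M(Q),
\]
and these elements form a basis of $\bfR_t$.

\textup{(2)} At $t=1$, the element $L_t(P)$ is the class of the simple module $L(P)$.
\end{Theorem}

Fix $P$, and put $K_V=R\pi_{V*}\C[d(V,W)]$. By (Q1) this complex is Verdier self-dual. By the decomposition theorem \cite[6.2.5]{BBD}, it is a direct sum of shifted simple perverse sheaves. Let $IC_S$ be the intersection complex of $\overline S$ with constant coefficients.

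\begin{Lemma}\label{lem:IC}
The simple perverse sheaves occurring in the $K_V$ are exactly the $IC_S$. Their cohomology sheaves are constant along each stratum.
\end{Lemma}

\begin{proof}
Suppose that $F$ occurs. A direct summand of a constant sheaf on a connected space is constant. So by Proposition~\ref{prop:fiber}, the cohomology sheaves of $F$ are constant along each stratum. They vanish outside the strata. Hence some stratum $S$ is dense in the irreducible support of $F$. The irreducible local system defining $F$ is then constant, and $F=IC_S$.

Conversely, if $S$ arises from $V^0$, then $S$ is open in the support of $K_{V^0}$, and $K_{V^0}|_S=\C_S[\dim S]$. So $IC_S$ occurs in $K_{V^0}$.
\end{proof}

Write $K_V\cong\bigoplus_{S,k}IC_S[-k]^{\oplus n_{S,k}(V)}$. For strata $S$, $T$ and a point $x\in T$, put
\[
 \lambda_S=\sum_{V,k}n_{S,k}(V)\,t^k\,m(V,W),\qquad
 z_{TS}(t)=\sum_jt^{j+\dim T}\dim\mathcal H^j(IC_S)_x.
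\]
Since $K_V$ and $IC_S$ are self-dual, $\overline{\lambda_S}=\lambda_S$.

We have $z_{TT}=1$. Suppose that $S\ne T$ and $\mathcal H^j(IC_S)_x\ne0$. Then $\mathcal H^j(IC_S)$ is nonzero at every point of $T$. So $T\subset\overline S\setminus S$, and the support condition for intersection complexes gives $\dim T<-j$. Together with \eqref{eq:order}, this shows that for $S\ne T$,
\begin{equation}\label{eq:z}
 z_{TS}\in t^{-1}\Z_{\ge0}[t^{-1}],\qquad z_{TS}=0\ \text{ unless }P_S<P_T.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $T$ arise from $V^0$, let $x\in T$, and let $V=V^0\oplus V'$. Proposition~\ref{prop:fiber} and \eqref{eq:add} give
\[
 \sum_jt^{j+\dim T}\dim\mathcal H^j(K_V)_x
 =\sum_kt^{k-d(V',W_T)}\dim H^k(\NLa(V',W_T)).
\]
For $V$ not of this form the stalk is zero. Multiply by $m(V,W)=m(V',W_T)$ and sum over $V$. The result is
\begin{equation}\label{eq:key}
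 \sum_Sz_{TS}(t)\,\lambda_S=\chi_{\ve,t}(M(P_T)).
\end{equation}
By \eqref{eq:z} the finite matrix $(z_{TS})$ is unitriangular. Inverting it, we get
\begin{equation}\label{eq:inverse}
 \lambda_T\in\chi_{\ve,t}\Bigl(M(P_T)+\sum_{Q<P_T}t^{-1}\Z[t^{-1}]\,M(Q)\Bigr).
\end{equation}

Take $T=\{0\}$, so that $P_T=P$, and define $L_t(P)$ by $\chi_{\ve,t}(L_t(P))=\lambda_{\{0\}}$. As $P$ varies, these elements form a basis of $\bfR_t$ by unitriangularity. The image of the injective map $\chi_{\ve,t}$ thus has a basis of bar invariant elements. So the image is stable under the bar, the involution of $\bfR_t$ exists, and it fixes each $L_t(P)$.

The difference of two solutions of the conditions in (1) is bar invariant, and its coefficients in the standard basis lie in $t^{-1}\Z[t^{-1}]$. If it were nonzero, Lemma~\ref{lem:top} would give a nonzero bar invariant element of $t^{-1}\Z[t^{-1}]$. This proves uniqueness.

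(2) Let $i\colon\{0\}\to X$ be the inclusion. By base change, $\iota_V$ is the natural map $H^*(i^!K_V)\to H^*(i^*K_V)$, up to a shift of degrees. We compute it on each summand. On $IC_{\{0\}}$ it is the identity of $\C$. For $S\ne\{0\}$, the group $H^k(i^*IC_S)$ vanishes for $k\ge0$, and dually $H^k(i^!IC_S)$ vanishes for $k\le0$. So the map is zero on $IC_S$. Hence $\rank\iota_V=\sum_kn_{\{0\},k}(V)$. By Proposition~\ref{prop:form},
\[
 \chi_\ve(L(P))=\lambda_{\{0\}}|_{t=1}=\chi_\ve\bigl(L_t(P)|_{t=1}\bigr).
\]
Since $\chi_\ve$ is injective, the theorem is proved.
\end{proof}

The multiplicity formula and its geometric meaning follow as well.

\begin{Corollary}
Write $M(P)=\sum_QZ_{PQ}(t)L_t(Q)$. Then
\[
 Z_{PQ}(t)=\sum_{S:\,P_S=Q}\ \sum_jt^j\dim\mathcal H^j(IC_S)_0,
 \qquad[M(P):L(Q)]=Z_{PQ}(1).
\]
\end{Corollary}

\begin{proof}
By \eqref{eq:inverse} and uniqueness, $\lambda_S=\chi_{\ve,t}(L_t(P_S))$ for every $S$. Now use \eqref{eq:key} for $T=\{0\}$, and Theorem~\ref{thm:main}(2).
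\end{proof}

\begin{Remark}
We never needed the map $S\mapsto P_S$ to be injective. This is why roots of unity require no separate treatment. For example, let $\g=\mathfrak{sl}_2$, $\ve^2=-1$ and $P=1-u^2$. The nonempty $\N(V,W)$ are two points and two affine lines, and the lines give two strata with $P_S=1$. The intersection form vanishes for the lines. So $L_t(P)=M(P)-2t^{-1}M(1)$ and $\dim L(P)=2$.
\end{Remark}

\section{A formula for the Betti numbers}\label{sec:betti}

Once \eqref{eq:chi} is known for all $P$, the elements $L_t(P)$ are found by the usual triangular recursion \cite{KL}. We now make \eqref{eq:chi} explicit. We adapt to graded spaces the Fourier transform method of \cite{Ha}; see also \cite{Mo} for ordinary quiver varieties.

Consider formal series in symbols $y^v$, indexed by dimension vectors, with coefficients in $\mathbb Q(z)$ and product $y^v*y^{v'}=z^{\langle v,v'\rangle}y^{v+v'}$. A series with constant term $1$ is invertible.

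A {\it string\/} $s=(i,a,n)$ is a graded space with $n$ basis vectors, labeled $(i,a),(i,a\ve^2),\dots,(i,a\ve^{2n-2})$, together with the operator $\xi$ which sends each to the next and kills the last. For $s'=(j,a',n')$ put
\[
 \hom_k(s,s')=\#\{p\in\Z\mid\max(0,n'-n)\le p<n',\ a'\ve^{2p}=a\ve^{-k}\}.
\]
This is the dimension of the space of maps $s\to s'$ of degree $-k$ commuting with $\xi$, when the vertices are ignored. For a finite direct sum $\nu$ of strings, with multiplicities $\nu_s$, let $v(\nu)$ be its dimension vector and $k(\nu)$ that of $\Ker\xi$. Put
\[
 \delta(\nu)={\sum}'\nu_s\nu_{s'}\hom_1(s,s')-{\sum}''\nu_s\nu_{s'}\hom_0(s,s').
\]
The first sum is over ordered pairs such that $i\to j$ is an edge of $\Omega$, and the second is over ordered pairs with $i=j$. Finally put
\begin{gather*}
 \gamma_w(v)=b_{\overline\Omega}(v,v)-\ell_2(v,v)+\ell_1(v,w)-\ell_1(w,v),\\
 F_w=\sum_\nu\frac{z^{\gamma_w(v(\nu))+\ell_1(w,k(\nu))+\delta(\nu)}}
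 {\prod_s\prod_{p=1}^{\nu_s}(1-z^{-p})}\;y^{v(\nu)}.
\end{gather*}

\begin{Proposition}
Write $F_w*F_0^{-1}=\sum_v\varphi_v(z)y^v$. For every $\ve\in\C^*$,
\[
 \sum_kt^{k-d(V,W)}\dim H_k(\NLa(V,W))=t^{d(V,W)-2\ell_1(w,v)}\varphi_v(t^{-2}).
\]
\end{Proposition}

\begin{proof}
First let $z$ be a prime power, and work over $\mathbb F_z$. Put
\[
 \Phi_w=\sum_vz^{-\ell_1(w,v)}\frac{\#\mu^{-1}(0)}{\#G_V}\,y^v,
\]
and define $\Phi_w^{\mathrm s}$ in the same way from the stable points.

A point of $\mu^{-1}(0)$ has a unique $B$-invariant subspace $U\subset\Ker\beta$ with stable quotient $V'$, namely the largest one. Fix $U$, a complement, and the induced triples on $U$ and $V'$. The remaining entries of $B$ and $\alpha$ form a space of dimension $(b_\Omega+b_{\overline\Omega})(v',u)+\ell_1(w,u)$. They are subject to $\ell_2(v',u)$ homogeneous linear equations. Under the trace pairing, a relation among these equations is a map $U\to V'$ of degree $2$ which commutes with $B$ and has image in $\Ker\beta$. It is zero, as the quotient is stable. The number of subspaces of dimension $u$ is $\#G_V/(\#G_U\,\#G_{V'}\,z^{\ell_0(v',u)})$. Hence
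\begin{equation}\label{eq:HN}
 \Phi_w=\Phi^{\mathrm s}_w*\Phi_0.
\end{equation}

Let $\psi$ be a nontrivial additive character of $\mathbb F_z$. Then
\[
 \#\mu^{-1}(0)=z^{-\ell_2(v,v)}\sum_{\xi,x}\psi(\tr\xi\mu(x)),
\]
where $x$ runs over all triples and $\xi$ over the endomorphisms of $V$ of degree $2$. The sum over $\beta$ and the $B_h$ with $h\in\overline\Omega$ vanishes unless $\xi\alpha=0$ and $\xi B_h=B_h\xi$ for all $h\in\Omega$. So
\[
 \Phi_w=\sum_{[V,\xi]}z^{\gamma_w(v)+\ell_1(w,\dim\Ker\xi)}\,
 \frac{\#\{(B_h)_{h\in\Omega}\mid\xi B_h=B_h\xi\}}{\#\operatorname{Aut}(V,\xi)}\,y^v,
\]
where the sum is over isomorphism classes.

The nilpotent pairs $(V,\xi)$ are the sums $\nu$ of strings. For these we have $\#\operatorname{Aut}=\#\operatorname{End}\cdot\prod_s\prod_{p=1}^{\nu_s}(1-z^{-p})$, so they contribute $F_w$. A general pair is uniquely the sum of a nilpotent and an invertible pair, say of dimensions $v'$ and $u$. No nonzero map between the two parts commutes with $\xi$. Invertibility forces $u_{i,a\ve^2}=u_{i,a}$, whence
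\[
 b_{\overline\Omega}(u,v')=b_\Omega(v',u),\quad
 \ell_2(u,v')=\ell_0(v',u),\quad\ell_1(u,w)=\ell_1(w,u).
\]
Thus $\gamma_w(v'+u)=\gamma_w(v')+\gamma_0(u)+\langle v',u\rangle$. It follows that $\Phi_w=F_w*J$, where the contribution $J$ of the invertible pairs has constant term $1$ and does not depend on $w$. By \eqref{eq:HN}, $\Phi_w^{\mathrm s}=F_w*F_0^{-1}$.

The number of stable points is therefore a rational function of $z$. It is an integer at every prime power, so it is a polynomial. By Katz's theorem \cite[Appendix]{HR}, such a counting polynomial, evaluated at $z=t^2$, is the virtual Poincar\'e polynomial of the complex variety. Principal $G_V$-bundles are Zariski locally trivial. So $\N(V,W)$ has virtual Poincar\'e polynomial $t^{2\ell_1(w,v)}\varphi_v(t^2)$.

Finally, the nonsingular variety $\N(V,W)$ is homotopy equivalent to its projective subvariety $\NLa(V,W)$ \cite[4.1.2]{N01}. The weights of its $k$-th cohomology group are thus both $\ge k$ and $\le k$ \cite[8.2.4]{De}. By Poincar\'e duality, its virtual Poincar\'e polynomial equals $\sum_k(-t)^{2d(V,W)-k}\dim H_k(\NLa(V,W))$. Comparing the two expressions shows that only even $k$ occur, and proves the formula.
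\end{proof}

\end{document}
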